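\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\ma}{\mathbf}
\newcommand{\x}{\ma{x}}\newcommand{\y}{\ma{y}}\newcommand{\z}{\ma{z}}
\newcommand{\h}{\ma{h}}\newcommand{\f}{\ma{f}}\newcommand{\bF}{\ma{F}}
\newcommand{\ba}{\ma{a}}\newcommand{\bt}{\ma{t}}
\newcommand{\bu}{\ma{u}}\newcommand{\bv}{\ma{v}}
\newcommand{\bal}{\boldsymbol{\alpha}}\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bga}{\boldsymbol{\gamma}}\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\R}{\mathbb{R}}\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\Af}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}\newcommand{\dd}{\,\mathrm{d}}
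\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\begin{document}

\title{Rational Points on Intersections of Two Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\bF=(F_1,F_2)$ be a pair of cubic forms in $\Z[x_1,\ldots,x_n]$, and let $X\subset\PP^{n-1}$ be the variety $F_1=F_2=0$. We ask how large $n$ must be in order that local solubility should force $X$ to have rational points. When $X$ is a non-singular complete intersection, a conjecture of Colliot-Th\'el\`ene predicts that the Hasse principle and weak approximation hold as soon as $n\ge 7$.

We shall allow $X$ to have singularities. Given forms $\ma{G}=(G_1,\ldots,G_c)$ of degree at least $2$, let $\sing(\ma{G})\subset\Af^n$ be the cone of their common zeros at which $\nabla G_1,\ldots,\nabla G_c$ are linearly dependent. Put
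\[
\sigma:=\dim\sing(\bF).
\]
This is an affine dimension, so that $\sigma=0$ precisely when $X$ is a non-singular complete intersection. Let $X_{\rm sm}$ be the part of $X$ on which $\nabla F_1$ and $\nabla F_2$ are independent. Our result is the following.

\begin{thm}\label{t1}
Suppose that
\[
n\ge 35+\sigma.
\]
Then $X_{\rm sm}(\Q)$ is dense in $X_{\rm sm}(\R)\times\prod_pX_{\rm sm}(\Q_p)$. In particular, a non-singular complete intersection of two cubic hypersurfaces in at least $35$ variables satisfies the Hasse principle and weak approximation.
\end{thm}

The best previous result is that of Northey and Vishe \cite{NV}, who prove the Hasse principle for non-singular $X$ when $n\ge 39$. They indicate that their argument extends to the range $n\ge 39+\sigma$, and that $38$ variables is the limit of their method. The general theorem of Birch \cite{birch} requires more than $48$ variables. Rydin Myerson \cite{RM} treats non-singular systems of $R$ cubic forms in $25R$ variables, which is a gain on Birch's work only for $R\ge 3$. Much more is known for diagonal forms, where Br\"udern and Wooley \cite{BW} need just $13$ variables. Theorem \ref{t1} is of course still far from the conjectured range.

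We shall detect the two equations by the nested $\delta$-method of Munshi \cite{munshi}. This was devised for pairs of quadrics, and has lately been applied to a cubic and a quadric by Molla \cite{molla}. For two cubic equations in variables of size $P$ it produces moduli $qr$ with $q\le P^{3/2}$ and $r\le P^{3/4}$. These are too large for Poisson summation, and a rough calculation reported in \cite{NV} suggested that the method would need $42$ variables. However the factorization $qr$ is exactly the one needed for the $q$-analogue of van der Corput's method, which was applied to hypersurfaces by Heath-Brown \cite{hb94} and to complete intersections by Marmon \cite{marmon}. Differencing along multiples of $r$ removes the modulus $r$, and Poisson summation is then effective modulo $q$. We keep the sums over the numerators inside the differencing process, as Marmon and Vishe \cite{MV} did in their refinement of the work of Browning and Heath-Brown \cite{BHB} on quartic forms. In this way we obtain square-root cancellation in all the numerators.

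Three matters require attention. For prime moduli we meet exponential sums over intersections of four hypersurfaces, which may be very singular. Here we rely on theorems of Hooley, Katz and Laumon. For square-full moduli the saving has to be recovered by an elementary argument. Finally we must count the shifts for which the differenced polynomials degenerate, and we do this at all places of $\Q$ simultaneously.

\begin{notat}
We put $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$ and $x^+=\max(x,0)$. Dimensions are taken over an algebraic closure. We fix a small $\ve>0$, and allow it to change by a bounded factor from line to line. Implied constants may depend on $\ve$, on the polynomials being studied and on the weight $w$ below. We write $p_0$ for a constant which is sufficiently large in terms of $\ve$ and the polynomials.

A closed subset of affine space over $\overline{\F}_p$ is a \emph{bounded variety} if the number and degrees of its components are bounded independently of $p$ and $\ve$. Boundedness is preserved by intersections, by closures of linear projections, and by closures of the loci on which such a projection has fibres of a given dimension.
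\end{notat}

\section{The circle method}\label{s:circle}

We assume from now on that $n\ge 35+\sigma$, and we put $\tau:=\sigma+1$. Let $\f=(f_1,f_2)$ be a pair of cubic polynomials over $\Z$ whose cubic parts are $\bF$. Let $w$ be a smooth real function of compact support on $\R^n$. For large $P$ we define
\[
N(P):=\sum_{\x\in\Z^n,\ \f(\x)=\ma{0}}w(\x/P),\qquad
S(\bal):=\sum_{\x\in\Z^n}w(\x/P)e(\bal.\f(\x)).
\]
We also set
\[
S_{\ba,q}:=q^{-n}\sum_{\x\bmod q}e_q(\ba.\f(\x)),\qquad
I(\bga):=\int_{\R^n} w(\x)e(\bga.\bF(\x))\dd\x,
\]
so that the singular series and singular integral are
\[
\mathfrak{S}:=\sum_{q=1}^\infty\ \sum_{\substack{\ba\bmod q\\ \gcd(\ba,q)=1}}S_{\ba,q},\qquad
\mathfrak{I}:=\int_{\R^2}I(\bga)\dd\bga.
\]
Theorem \ref{t1} will be deduced from an asymptotic formula.

\begin{thm}\label{t2}
Let $n\ge 35+\sigma$. Then $\mathfrak{S}$ and $\mathfrak{I}$ converge absolutely, and
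\[
N(P)=\mathfrak{S}\mathfrak{I}P^{n-6}+O(P^{n-6-1/14}).
\]
If $\f$ has a non-singular zero in $\Z_p^n$ for every $p$, then $\mathfrak{S}>0$. If $w\ge 0$ is positive at a non-singular real zero of $\bF$, and is supported sufficiently close to it, then $\mathfrak{I}>0$.
\end{thm}

We need the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI} and Heath-Brown \cite{hb96}, in a form close to that of \cite{MV}. Let $c_q$ denote Ramanujan's sum.

\begin{lem}\label{delta}
For large $Q$ there are functions $\psi_Q(q,z)$ such that
\[
1_{m=0}=\sum_{q\le Q}c_q(m)\int_\R\psi_Q(q,z)e(zm)\dd z\qquad(m\in\Z).
\]
For each $N\ge 1$ they satisfy
\[
\psi_Q(q,z)\ll_N(1+qQ|z|)^{-N},\qquad
\psi_Q(q,z)=1+O_N\big((q/Q+qQ|z|)^N\big).
\]
\end{lem}

To see this, take smooth even functions $\Omega_0,\Omega_1$ supported in $(-1,1)$, with $\Omega_0(0)=1$, $\Omega_1(0)=0$ and $\int\Omega_1=2$. The sum
\[
\sum_{d\mid m}\Big\{\Omega_1\Big(\frac dQ\Big)\Omega_0\Big(\frac m{dQ}\Big)-\Omega_0\Big(\frac dQ\Big)\Omega_1\Big(\frac m{dQ}\Big)\Big\}
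\]
vanishes for $m\ne0$. For $m=0$ it equals $Q/C_Q$, where $C_Q=1+O_N(Q^{-N})$. We write $1_{d\mid m}=d^{-1}\sum_{q\mid d}c_q(m)$ and apply Fourier inversion. This gives the identity, with
\[
\psi_Q(q,z)=C_Q\sum_{j\ge1}G(jq/Q),\quad
G(t)=\Omega_1(t)\widehat\Omega_0(Q^2zt)-\Omega_0(t)\widehat\Omega_1(Q^2zt).
\]
Now $G$ is even, $G(0)=-2$, $\int G=0$ and $\int|G^{(N+1)}|\ll_N(1+Q^2|z|)^N$. Poisson summation in $j$ therefore gives the second estimate. This implies the first when $qQ|z|\le 1$. In the remaining range the first follows from the decay of $\widehat\Omega_0$ and $\widehat\Omega_1$.

Following Munshi \cite{munshi}, we apply Lemma \ref{delta} to $f_1(\x)$ with $Q_1=P^{3/2}$. In the term with modulus $q$ we impose the condition $q\mid f_2(\x)$, and then apply the lemma to $f_2(\x)/q$ with $Q_2=P^{3/4}$. Let
\[
\cA(q,r):=\{\bal\in(\Q/\Z)^2:\ \alpha_1\text{ has order }q,\ q\alpha_2\text{ has order }r\}.
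\]
These sets partition $(\Q/\Z)^2$, and every element of $\cA(q,r)$ has order $qr$. The sum of $e(\alpha_2m)$ over the admissible $\alpha_2$ is $q1_{q\mid m}c_r(m/q)$. Hence
\begin{equation}\label{nest}
N(P)=\sum_{q\le Q_1}\sum_{r\le Q_2}\int_{\R^2}\psi_{Q_1}(q,z_1)\psi_{Q_2}(r,qz_2)S(q,r;\z)\dd\z,
\end{equation}
where
\[
S(q,r;\z):=\sum_{\bal\in\cA(q,r)}S(\bal+\z).
\]

The differencing inequality is as follows. Suppose that $U$ has period $r$ on $\Z^n$, that $\Psi$ is supported on $|\x|\ll P$, and that $1\le H\le P/r$. Replace $\x$ by $\x+r\h$, average over $\h\in[0,H]^n$ and apply Cauchy's inequality. This gives
\begin{equation}\label{vdc}
\Big|\sum_\x U(\x)\Psi(\x)\Big|^2\ll H^{-n}\sum_{|\x|\ll P}|U(\x)|^2\sum_{|\h|\le H}\Big|\sum_\x\Psi(\x+r\h)\overline{\Psi(\x)}\Big|.
\end{equation}

We now describe the sums to which this leads. Let $q,r$ be any positive integers. Let $\rho$ be a square-free divisor of $q$, coprime to $r$, whose prime factors exceed $p_0$. Write $\rho=bd$, where $b$ is the product of those primes $p\mid\rho$ for which $p^2\nmid q$. Put
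\[
B(\x):=\prod_{p\mid b}\Big(1_{p\mid f_1(\x)}-\frac1p\Big)1_{p\mid f_2(\x)}\prod_{p\mid d}1_{p\mid\f(\x)}.
\]
For $\h\in\Z^n$ let $\bD(\x):=r^{-1}(\f(\x+r\h)-\f(\x))$. This is a pair of integral polynomials of degree at most $2$, with quadratic parts $\h.\nabla\bF(\x)$. Given $\bth\in\R^2$, and $\ba\in\Z^2$ with $\gcd(\ba,q/b)=1$, we define
\[
T(\h):=\sum_\x w\Big(\frac\x P\Big)w\Big(\frac{\x+r\h}P\Big)B(\x)B(\x+r\h)\,e\Big(\Big(\frac{b\ba}q+\bth\Big).\bD(\x)\Big).
\]
Most of the paper is taken up with the next estimate.

\begin{lem}\label{key}
Let $H\ge1$ and $A:=1+|\bth|HP^2$. Suppose that
\[
H^2\ll qA\ll P^{2+\ve}H^{-2}.
\]
Then
\[
\sum_{|\h|\le H}|T(\h)|\ll P^\ve H^\tau\big(T(\ma{0})+P^n\rho^{-2}E\big),
\]
where $E=1$ if $d=1$, and $E=q^{1/15}(1+H^6/(qA))^{2/3}$ otherwise.
\end{lem}

The first step is Poisson summation. With $W(\y)=w(\y)w(\y+r\h/P)$ we have
\[
T(\h)=q^{-n}\sum_{\bv\in\Z^n}K(\bv)\mathcal{I}(\bv),
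\]
where
\begin{align*}
K(\bv)&:=\sum_{\x\bmod q}B(\x)B(\x+r\h)e_q(b\ba.\bD(\x)+\bv.\x),\\
\mathcal{I}(\bv)&:=\int W(\x/P)e(\bth.\bD(\x)-\bv.\x/q)\dd\x.
\end{align*}
For any pair $\bt$, let $M_\bt(\h)$ be the Hessian matrix of $\bt.\bF$ at $\h$. It is also the Hessian of $\bt.\bD$, and $\y^TM_\bt(\h)\y'$ is a symmetric trilinear form in $\h,\y,\y'$.

Write $\bth=|\bth|\bt$ with $|\bt|=1$. Let $\mu_1,\ldots,\mu_n$ be the eigenvalues of $M_\bt(\h)$, in order of increasing absolute value, and put $A_i=1+|\bth|P^2|\mu_i|$. Then $A_i\ll A$ for $|\h|\le H$. In suitable orthonormal coordinates $\xi_i$ for $\bv$, with a suitable origin, we have
\[
\mathcal{I}(\bv)\ll P^n\prod_{i=1}^nA_i^{-1/2}\Big(1+\frac{P|\xi_i|}{qA_i}\Big)^{-2}.
\]
Indeed one may diagonalize the phase and separate the variables by expanding $W$ in a Fourier series. The second derivative test and integration by parts then apply in each variable.

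We now set
\begin{equation}\label{V}
A_0:=\min(A,H^2),\qquad V:=(qA_0)^{1/2}H^{-1},
\end{equation}
so that $1\ll V\le q^{1/2}$. Let $D_{i,\infty}$ be the largest power of $2$ not exceeding
\[
\max\{1,\min(A_0,H/|\mu_i|)\}.
\]
Since $A_i\ge1$ and $A_i\ge A\min(1,|\mu_i|/H)$, we have $A_0/A_i\ll D_{i,\infty}$. The upper bound for $qA$ then shows that
\[
A_i^{-1/2}\Big(1+\frac{qA_i}{PV}\Big)\ll P^\ve A_0^{-1/2}D_{i,\infty}^{1/2}.
\]
Dividing the range for $\bv$ into cubes of side $V$, we obtain
\begin{equation}\label{poisson}
T(\h)\ll P^{n+\ve}H^{-n}\mathcal{K}\prod_{i=1}^nD_{i,\infty}^{1/2},
\end{equation}
where
\[
\mathcal{K}:=q^{-n/2}V^{-n}\max_{\bv_0\in\R^n}\sum_{|\bv-\bv_0|\le V}|K(\bv)|.
\]

\section{Singular loci}\label{s:geom}

We begin with a familiar form of Zak's theorem on tangencies. It holds over any algebraically closed field.

\begin{lem}\label{zak}
Let $G_1,\ldots,G_c$ be forms of degree at least $2$, let $s=\dim\sing(\ma{G})$, and let $\bv\ne\ma{0}$. The common zeros of the $G_i$ at which $\bv,\nabla G_1,\ldots,\nabla G_c$ are dependent form a cone of dimension at most $s+1$.
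\end{lem}

If this were false, then on cutting by $s$ general hyperplanes we should find a complete projective curve of such zeros which misses $\sing(\ma{G})$. On this curve $\bv=\sum m_i(\x)\nabla G_i(\x)$, where $m_i$ is a regular section of $\mathcal{O}(1-\deg G_i)$. These bundles have negative degree. Thus every $m_i$ vanishes, contradicting $\bv\neq\ma{0}$.

For each $\h$ we define $s(\h):=\dim\sing(\bF,\h.\nabla\bF)$. We define $\delta(\h)$ by
\[
\dim\{\x:\bF(\x)=\h.\nabla\bF(\x)=\ma{0}\}=n-4+\delta(\h).
\]
The cone $\bF=\ma{0}$ has dimension $n-2$, since a larger component would lie in $\sing(\bF)$. Hence $0\le\delta(\h)\le2$, both over $\overline\Q$ and modulo primes $p>p_0$. The first part of the next lemma is well known, and the second is similar to a result in \cite{marmon}.

\begin{lem}\label{geom}
The following hold over $\overline\Q$, and over $\overline\F_p$ for $p>p_0$.
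\begin{enumerate}
\item[(i)] The cone on which $\nabla F_1,\nabla F_2$ are dependent has dimension at most $\tau$.
\item[(ii)] The $\h$ with $s(\h)+1\ge j$ lie in a bounded variety of dimension at most $n-j+\tau$.
\item[(iii)] The $\h$ with $\delta(\h)>0$ lie in a bounded variety of dimension at most $\tau$.
\end{enumerate}
\end{lem}

These sets are the fibres of constructible sets defined over $\Z$, so it is enough to bound their dimensions over $\overline\Q$.

On a component of the cone in (i), the map $\bF$ has differential of rank at most $1$. Its image is an irreducible cone of dimension at most $1$, and so lies in a line. A single equation therefore cuts the component down to a subset of $\sing(\bF)$, and (i) follows.

For (ii), let $\mathcal{C}$ be the variety of pairs $(\x,\bt)$, where $\x$ is a non-singular zero of $\bF$ and $\bt\ne\ma{0}$. It is smooth of dimension $n$. By Lemma \ref{zak}, the map $\Gamma(\x,\bt)=\nabla(\bt.\bF)(\x)$ has fibres of dimension at most $\tau$. Suppose that $\ker\mathrm{d}\Gamma$ has dimension $i$ along an irreducible locally closed subset of $\mathcal{C}$. As we are in characteristic zero, the image of this subset has dimension at most $n-i$. The subset itself thus has dimension at most $n-i+\tau$. It follows that the total space of $\ker\mathrm{d}\Gamma$ has dimension at most $n+\tau$. This space consists of the $(\x,\bt,\h,\bu)$ for which
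\[
\h.\nabla\bF(\x)=\ma{0},\qquad M_\bt(\x)\h+\nabla(\bu.\bF)(\x)=\ma{0}.
\]
Its projection to the coordinates $(\x,\h)$ contains every pair for which $\x$ lies in $\sing(\bF,\h.\nabla\bF)$ but not in $\sing(\bF)$. Since $(\bt,\bu)$ may be scaled, these pairs form a set of dimension at most $n+\sigma$. The pairs with $\x\in\sing(\bF)$ obey the same bound, and (ii) follows.

For (iii), the ring $\overline\Q[\x]/(F_1,F_2)$ is a graded complete intersection which is regular in codimension $3$. It is therefore factorial, by a theorem of Grothendieck \cite[XI, Corollaire 3.14]{SGA2}. Put $G_i=\h.\nabla F_i$. If $\delta(\h)>0$ then $G_1$ and $G_2$ have a common homogeneous factor in this ring. The ideal $(F_1,F_2)$ contains no non-zero quadratic forms, so they have a common factor in $\overline\Q[\x]$. Thus either $G_1,G_2$ are linearly dependent, or they have a common linear factor $\ell$. Note that
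\[
G_i(\h)=3F_i(\h),\qquad\nabla G_i(\h)=2\nabla F_i(\h).
\]
In the first case $\h$ lies in the cone of part (i). In the second case $\ell(\h)=0$ implies $\h\in\sing(\bF)$. The pairs $(\h,\ell)$ with $\ell\mid G_1,G_2$ form a closed subset of $\PP^{n-1}\times\PP^{n-1}$. If the corresponding cone of $\h$ had dimension $\sigma+2$ or more, there would be a complete curve of such pairs on which $\h\notin\sing(\bF)$. But $\ell(\h)$ is a section of an ample bundle, so it vanishes somewhere on that curve. This contradiction proves (iii).

\section{The sum $K(\bv)$ for prime moduli}\label{s:prime}

By the Chinese Remainder Theorem we have
\[
K(\bv)=\prod_{p^k\|q}K_p(c_p\bv),\qquad K_p(\bv):=\sum_{\x\bmod p^k}\Phi_p(\x)e_{p^k}(\bv.\x),
\]
with $p\nmid c_p$. To describe $\Phi_p$, let $Y$ be the variety $\f=\bD=\ma{0}$ over $\F_p$. If $p\mid b$ then, with equations read modulo $p$,
\begin{equation}\label{Phi}
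\Phi_p=1_{f_2=\Delta_2=0}\Big(1_{f_1=0}-\frac1p\Big)\Big(1_{f_1+r\Delta_1=0}-\frac1p\Big).
\end{equation}
If $p\mid d$ then $\Phi_p=1_Ye_{p^k}(\phi)$, and if $p\nmid\rho$ then $\Phi_p=e_{p^k}(\phi)$. Here $\phi$ is $\ba.\bD$ multiplied by an integer coprime to $p$.

We measure the degeneracy of $\h$ at $p$ by divisors $D_{1,p}\ge\cdots\ge D_{n,p}$ of $p^k$. Write $s$ and $\delta$ for $s(\h)$ and $\delta(\h)$, computed modulo $p$.
\begin{itemize}
\item If $p\nmid b$, the $D_{i,p}$ are the greatest common divisors of $p^k$ with the invariant factors of $M_\ba(\h)$.
\item If $p\mid b$, then $D_{i,p}=p$ for $i\le s+1$, and $D_{i,p}=1$ otherwise.
\item If $p\mid\rho$ and $\delta>0$, we modify these definitions by replacing each value $1$ by $p$.
\end{itemize}

Call a set $\cS\subset\Z^n$ \emph{$(g_1,\ldots,g_n)$-sparse} if, for each $i$, the points of $\cS$ with given $v_1,\ldots,v_{i-1}$ have $v_i$ in $O(1)$ residue classes modulo $g_i$. Our local estimates are collected in one statement.

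\begin{lem}\label{local}
Let $p^k\|q$. Then
\[
K_p(\bv)\ll p^{kn/2}\sum_{(\omega,\cS)}\omega1_\cS(\bv),
\]
where the sum has $O(1)$ terms, and each $\cS$ is $(g_1,\ldots,g_n)$-sparse for certain powers $g_i$ of $p$. Moreover each term satisfies
\begin{equation}\label{star}
\omega\prod_{i\notin J}g_i^{-1}\le\gcd(\rho,p)^{-2}p^{k\min(j,u)/2+\chi}\prod_{i>u}D_{i,p}
\end{equation}
for every $J\subseteq\{1,\ldots,n\}$ and every integer $0\le u<n$. Here $j=\#J$, while $\chi=\frac12\min\{(k-1)(j-u)^+,4\}$ if $p\mid d$, and $\chi=0$ otherwise.
\end{lem}

In this section we treat the case $p\mid b$, for which we need three auxiliary results. The first is elementary.

\begin{lem}\label{sparse}
Let $W\subset\Af^n$ be a bounded variety of dimension at most $n-l$, where $l\ge0$. The integer vectors reducing into $W$ are covered by $O(1)$ sparse sets, for each of which $l$ of the $g_i$ equal $p$ and the rest equal $1$.
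\end{lem}

We use induction on $n$, the case $l=0$ being trivial. Project away the last coordinate. The fibres which are whole lines lie over a bounded variety of codimension at least $l$, and for these we take $g_n=1$. The other fibres have $O(1)$ points, and lie over a bounded variety of codimension at least $l-1$. For these we take $g_n=p$.

\begin{lem}\label{HK}
Let $Y'\subset\Af^n$ be defined over $\F_p$ by $c\le4$ polynomials of degrees $2$ or $3$. Suppose that their leading forms $\ma{G}$ define a cone of dimension $n-c$, and let $s'=\dim\sing(\ma{G})$. Then for all $\bv\in\F_p^n$ we have
\[
\sum_{\x\in Y'(\F_p)}e_p(\bv.\x)=p^{n-c}1_{\bv=\ma{0}}+O(p^{(n-c+s'+1)/2}).
\]
\end{lem}

This is trivial unless $s'+1<n-c$. The homogenized equations define a projective complete intersection $\overline{Y'}$ of dimension $n-c$, whose singular locus has dimension at most $s'$. Hooley \cite{hooley} shows that a projective complete intersection of dimension $m$, with singular locus of dimension $t$, has $\#\PP^m(\F_p)+O(p^{(m+t+1)/2})$ points. Applying this to $\overline{Y'}$ and to its section at infinity gives the case $\bv=\ma{0}$.

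For $\bv\ne\ma{0}$ we use a theorem of Katz \cite[Theorem 4]{katz}. It bounds our sum by $O(p^{(n-c+1+t)/2})$, provided that the projective scheme $\ma{G}(\x)=\ma{0}$, $\bv.\x=0$ has dimension $n-c-2$ and has singular locus of dimension $t$. Lemma \ref{zak} shows that no component of $\ma{G}=\ma{0}$ lies in the hyperplane, and that $t\le s'$. The lemma follows.

The third result is a uniform version of the stratification theorem of Katz and Laumon \cite{KL} and Fouvry and Katz \cite{FK}. Related uniform statements are proved by Bonolis, Kowalski and Woo \cite{BKW}.

\begin{lem}\label{strat}
Let $Y'\subset\Af^n$ be defined over $\F_p$ by at most four polynomials of degree at most $3$, and suppose that $\dim Y'\le m$. There are bounded varieties
\[
\Af^n=W_0\supseteq W_1\supseteq\cdots\supseteq W_{n+1}=\emptyset,\qquad\dim W_l\le n-l,
\]
such that $\sum_{\x\in Y'(\F_p)}e_p(\bv.\x)\ll p^{(m+l)/2}$ whenever $\bv\notin W_{l+1}$.
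\end{lem}

Let $\mathcal{L}_\bv$ be the Artin--Schreier sheaf attached to $e_p(\bv.\x)$. For $l\ge1$ let $W_l$ be the closure of the set of $\bv$ such that $H^i_c(Y'\otimes\overline\F_p,\mathcal{L}_\bv)\ne0$ for some $i\ge m+l$. This group is the stalk in degree $i-m-n$ of the Fourier transform of the complex $\overline\Q_\ell[m]$ on $Y'$. That complex is semiperverse, and hence so is its transform \cite{KL}. Thus $\dim W_l\le n-l$.

The transform has complexity $O_n(1)$ in the sense of Sawin, Forey, Fres\'an and Kowalski \cite[\S\S6--7]{QST}. By their results, a complex of bounded complexity has stalks of bounded dimension, and its restriction to any variety of bounded degree is lisse outside a proper subvariety of bounded degree. Applying the latter fact repeatedly, we see that each $W_l$ is bounded. Finally the Frobenius eigenvalues on $H^i_c$ have modulus at most $p^{i/2}$, by Deligne \cite{deligne}. The estimate now follows from the trace formula.

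We can now prove Lemma \ref{local} for $p\mid b$. Since $p\nmid r$, expanding \eqref{Phi} expresses $\Phi_p$ in terms of the characteristic functions of four varieties. They are defined by $c=4,3,3,2$ equations, and their coefficients are $\pm p^{c-4}$, with signs $+,-,-,+$. In each case the leading forms are a subsystem of $(\bF,\h.\nabla\bF)$. Omitting one form raises the dimension of the cone of zeros, and of its singular locus, by at most one. The variety with $c$ equations therefore has dimension at most $n-c+\delta$, and has $s'\le s+4-c$.

We apply Lemma \ref{strat} to each variety and take the unions of the strata. This gives
\[
K_p(\bv)\ll p^{(n-4+\delta+l)/2}\qquad(\bv\notin W_{l+1}).
\]
If $\delta=0$ this bound holds for all $\bv$ with $l=s+1$, by Lemma \ref{HK}, since the four main terms cancel. If $\delta>0$ it holds for all $\bv$ with $l=n-2$, since trivially $K_p(\bv)\ll p^{n-4+\delta}$. Thus we need only use $l\le s+1$ in the first case, and $l\le n-2$ in the second.

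We cover $W_l$ by means of Lemma \ref{sparse}, and take $\omega=p^{-2+(\delta+l)/2}$. At least $(l-j)^+$ of the $g_i$ with $i\notin J$ equal $p$, whence
\[
\omega\prod_{i\notin J}g_i^{-1}\le p^{-2+(\delta+\min(j,l))/2}.
\]
If $\delta=0$ we have $\min(j,l)\le\min(j,u)+(s+1-u)^+$. If $\delta>0$ we have
\[
\delta+\min(j,l)\le\min(j+2,n)\le\min(j,u)+2(n-u).
\]
In either case \eqref{star} follows.

\section{The sum $K(\bv)$ for prime power moduli}\label{s:power}

We first recall two standard facts. Suppose that $\phi$ is an integral quadratic polynomial with Hessian $M$, and let $\Lambda=M\Z^n+m\Z^n$. Squaring and differencing shows that
\begin{equation}\label{gauss}
\Big|\sum_{\x\bmod m}e_m(\phi(\x)+\bv.\x)\Big|^2=m^n[\Z^n:\Lambda]
\end{equation}
for $\bv$ in one coset of $\Lambda$, and that the sum vanishes elsewhere. When $m$ is odd the coset is $-\nabla\phi(\ma{0})+\Lambda$.

Next let $\Lambda\subseteq\Z^n$ be a lattice with invariant factors $N_1\ge\cdots\ge N_n$. Choose $\bla_i\in\Lambda$ with its first $i-1$ coordinates zero, and its $i$-th coordinate $g_i$ positive and minimal. Any such vectors form a basis, and every coset of $\Lambda$ is $(g_1,\ldots,g_n)$-sparse. If $\#J=j$ then $\prod_{i\notin J}g_i$ is a minor of order $n-j$ of the basis matrix. Hence
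\begin{equation}\label{minor}
\prod_{i\notin J}g_i\ge\prod_{i>j}N_i,\qquad\prod_{i\in J}g_i\le\prod_{i\le j}N_i.
\end{equation}

These facts settle Lemma \ref{local} when $p\nmid\rho$. We take $m=p^k$, so that $N_i=D_{i,p}$ and $\omega=\prod_iD_{i,p}^{1/2}$. The left side of \eqref{star} is then at most $\prod_{i\le j}D_{i,p}^{1/2}$, which suffices.

Suppose now that $p\mid d$, so that $k\ge2$ and $p$ is odd. We have to extract a saving $p^{-2}$ from the condition $\x\in Y$. Let $M$ be the Hessian of $\phi$, and put
\[
\Lambda=M\Z^n+p^{k-1}\Z^n,\qquad\Lambda_0=pM\Z^n+p^{k-1}\Z^n.
\]
Let $\Lambda$ have index $N$ and invariant factors $N_i$, so that $N_i\le\min(D_{i,p},p^{k-1})$. Suppose that exactly $c$ of these equal $p^{k-1}$. Then $\Lambda/\Lambda_0$ is a vector space of dimension $n-c$ over $\F_p$, and $M$ induces a surjection $\pi:\F_p^n\to\Lambda/\Lambda_0$.

In $K_p(\bv)$ we write $\x=\x_0+p\y$, and apply \eqref{gauss} to the sum over $\y$ modulo $p^{k-1}$. That sum vanishes unless $\nabla\phi(\x_0)+\bv\in\Lambda_0$, in which case it has modulus $(p^{kn}Np^{-c})^{1/2}$. Put $\bv'=-\bv-\nabla\phi(\ma{0})$. Then $K_p(\bv)=0$ unless $\bv'\in\Lambda$, and in that case
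\[
|K_p(\bv)|\le(p^{kn}Np^{-c})^{1/2}\,\#\{\x_0\in Y(\F_p):\pi(\x_0)=\bv'+\Lambda_0\}.
\]

We classify $\bv'$ according to the dimension $\beta$ of this fibre. We have $\beta\le c$, and also $\beta\le\dim Y\le n-4+\delta\le n-2$. The fibre has $O(p^\beta)$ points. Moreover $\bv'+\Lambda_0$ is confined to a bounded variety in $\Lambda/\Lambda_0$ of codimension at least
\[
l:=(4-\delta-c+\beta)^+\le4.
\]

Take a basis $\bla_i$ of $\Lambda$ as above, and note that $g_i\mid p^{k-1}$. Whenever $g_i=p^{k-1}$ we choose $\bla_i$ to be $p^{k-1}$ times the $i$-th unit vector, which lies in $\Lambda_0$. Write $\bv'=\sum t_i\bla_i$. Our variety then imposes conditions of codimension at least $l$ on the $t_i$ modulo $p$, and they involve only those $t_i$ for which $g_i<p^{k-1}$. We apply Lemma \ref{sparse} to these coordinates. Now $v_1,\ldots,v_{i-1}$ determine $t_1,\ldots,t_{i-1}$. Hence the relevant $\bv$ are covered by $O(1)$ sets which are $(g_1',\ldots,g_n')$-sparse, where $g_i'=pg_i$ for $l$ indices and $g_i'=g_i$ for the rest. In every case $g_i'\le p^{k-1}$.

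Since $2\beta-c\le-4+\delta+\beta+l$, we may take
\[
\omega^2=p^{-4+\delta+\beta}\prod_{i=1}^ng_i'.
\]
By \eqref{minor} we have $\prod_{i\notin J}g_i'\ge p^{(c-j)^+}\ge p^{(\beta-j)^+}$. Therefore
\[
\Big(\omega\prod_{i\notin J}g_i'^{-1}\Big)^2\le p^{-4+\gamma}\prod_{i\in J}g_i',\qquad\gamma:=\delta+\min(j,\beta).
\]
Write $\Pi=\prod_{i>u}D_{i,p}$, and recall that $\Pi\ge p^{n-u}\ge p$ when $\delta>0$.

If $j\le u$ then $p^\gamma\le p^j\Pi^2$ and $\prod_{i\in J}g_i'\le p^{(k-1)j}$. These give \eqref{star}.

If $j>u$ then $p^\gamma\le p^u\Pi$. For $\delta=0$ this holds because $\gamma\le c$ and $D_{i,p}\ge p$ for $i\le c$. For $\delta>0$ it holds because $\gamma\le n$. Moreover \eqref{minor} yields
\[
\prod_{i\in J}g_i'\le\min\Big\{p^{(k-1)j},\ p^4\prod_{i\le j}N_i\Big\}\le p^{(k-1)u+2\chi}\Pi.
\]
Again \eqref{star} follows, and Lemma \ref{local} is established in all cases.

\section{Counting the shifts $\h$}\label{s:count}

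Let $\nu$ run over $\infty$ and the prime factors of $q$, and put
\[
D_i:=\prod_\nu D_{i,\nu},
\]
so that $D_1\ge\cdots\ge D_n$. We have to show that large values of the $D_i$ are rare.

\begin{lem}\label{count}
The number of integer vectors $|\h|\le H$ for which all the $D_{i,\nu}$ take prescribed values is
\[
\ll P^\ve H^n\prod_{i>\tau}\min(H,D_i)^{-1}.
\]
\end{lem}

At primes $p>p_0$ we determine $\h$ one $p$-adic digit at a time.

\begin{lem}\label{digit}
Let $p\mid q$ with $p>p_0$, let $l\ge0$, and let $\h_0\in\Z^n$. The vectors $\y$ for which $\h=\h_0+p^l\y$ has $p^{l+1}\mid D_{j,p}$ reduce modulo $p$ into a bounded variety of dimension at most $n-j+\tau$.
\end{lem}

Parts (ii) and (iii) of Lemma \ref{geom} deal with the case $p\mid b$. They also deal with the modification made when $\delta>0$, which affects only $l=0$. It remains to consider the condition that $j$ invariant factors of $M_\ba(\h)$ be divisible by $p^{l+1}$, where $p\nmid\ba$.

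Since $p$ is odd we may choose a basis of $\Z_p^n$ in which $M_\ba(\h_0)$ is diagonal. Write it as $\mathrm{diag}(C_1,p^lC_2)$, where no diagonal entry of $C_1$ is divisible by $p^l$. Let $\cU$ be the span of the basis vectors in the second block. We have $M_\ba(\h)=M_\ba(\h_0)+p^lM_\ba(\y)$ and $p^lC_1^{-1}\equiv0\bmod p$. Integral row and column operations therefore reduce $M_\ba(\h)$ to $\mathrm{diag}(C_1,p^lC)$, where
\[
C\equiv C_2+M_\ba(\y)|_\cU\bmod p.
\]
Our condition is that $C$ should have corank at least $j$ modulo $p$.

We now work over $\overline\F_p$. The cone
\[
\{(\bu,\bu')\in\cU^2:M_\ba(\bu)\bu'=\ma{0}\}
\]
meets the diagonal in dimension at most $\tau$, by Lemma \ref{geom}(i). Its dimension is thus at most $\dim\cU+\tau$. For fixed $\bu\in\cU$, the equation $C\bu=\ma{0}$ is an inhomogeneous linear system in $\y$. By the symmetry of the trilinear form its rank is
\[
\dim\cU-\dim\{\bu'\in\cU:M_\ba(\bu)\bu'=\ma{0}\}.
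\]
It follows that the pairs $(\y,\bu)$ with $C\bu=\ma{0}$ form a variety of dimension at most $n+\tau$. The locus on which $C$ has corank at least $j$ then has dimension at most $n+\tau-j$. It is bounded, being defined by minors, and the lemma is proved.

This argument loses a constant factor for each digit, which we cannot afford at small primes. At these primes and at the real place we use a covering argument. Its real case is closely related to estimates of Rydin Myerson \cite{RM}, which develop an idea of Davenport. Let $\kappa_1(\h)\le\cdots\le\kappa_n(\h)$ be the singular values of $M_\bt(\h)$. Over $\Q_p$ these are the absolute values of the invariant factors.

\begin{lem}\label{cover}
Fix a place $\nu$, let $\bt\in\Q_\nu^2$ have norm $1$, and let $R_0\ge R_1\ge\cdots\ge R_n\ge1$. Let $\mathcal{H}$ be a set of vectors $|\h|\le1$ in $\Q_\nu^n$, on which
\[
\min(R_0,\kappa_i(\h)^{-1})\asymp R_i\qquad(1\le i\le n).
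\]
Then $\mathcal{H}$ can be covered by $O_\nu(R_0^n\prod_{i>\tau}R_i^{-1})$ balls of radius $R_0^{-1}$.
\end{lem}

Put $R_{n+1}=1$. It suffices to show, for $0\le j\le n$, that the part of $\mathcal{H}$ in a ball of radius $R_{j+1}^{-1}$ is covered by
\[
O\big((R_j/R_{j+1})^{n-(j-\tau)^+}\big)
\]
balls of radius $R_j^{-1}$. Let $\eta>0$ be a small constant. The assertion is trivial unless $j>\tau$ and $R_{j+1}\le\eta R_j$, as we now assume. After a subdivision we may suppose that the ball has radius $\eta/R_{j+1}$ and contains a point $\h_0$ of $\mathcal{H}$.

For $\h\in\mathcal{H}$ we have $\kappa_j(\h)\ll R_j^{-1}$, and if $j<n$ we also have $\kappa_{j+1}(\h)\gg R_{j+1}^{-1}$. Hence there is a subspace $\cU(\h)$ of dimension $j$ such that
\[
|M_\bt(\h)\y|\ll R_j^{-1}|\y|\qquad(\y\in\cU(\h)),
\]
while $|M_\bt(\h)\y|\gg R_{j+1}^{-1}\dist(\y,\cU(\h))$ for all $\y$. If $\h$ is in our ball, it follows that every unit vector of $\cU(\h_0)$ is within $O(\eta)$ of $\cU(\h)$.

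Now let $\h,\h'$ be points of $\mathcal{H}$ in the ball. For $\y\in\cU(\h)$ and $\y'\in\cU(\h')$ of bounded norm we have $\y^TM_\bt(\h-\h')\y'\ll R_j^{-1}$. Consequently the linear map $\Theta(\x):=M_\bt(\x)|_{\cU(\h_0)}$ satisfies
\begin{equation}\label{Theta}
|\Theta(\h-\h')|\ll R_j^{-1}+\eta|\h-\h'|.
\end{equation}
The image of $\Theta$ is spanned by the restrictions to $\cU(\h_0)$ of the partial derivatives of $\bt.\bF$. Their common zeros have dimension at most $\tau$, by Lemma \ref{geom}(i), so $\Theta$ has rank at least $j-\tau$. There is therefore a projection $\x\mapsto\x^*$ onto $n-j+\tau$ of the coordinates such that
\[
|\x|\ll|\Theta(\x)|+|\x^*|.
\]
The implied constant is uniform, since $\bt$ and $\cU(\h_0)$ range over compact sets. For small enough $\eta$ we deduce from \eqref{Theta} that
\[
|\h-\h'|\ll R_j^{-1}+|(\h-\h')^*|.
\]
The required covering is obtained by subdividing the range for $\h^*$.

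We turn to the proof of Lemma \ref{count}. Suppose that $L_\nu$ divides $D_{1,\nu}$ for each $\nu$, and that $L:=\prod_\nu L_\nu\le H$. By a \emph{cell} we mean the part of a residue class modulo $\prod_pL_p$ lying in a real ball of radius $H/L_\infty$. The vectors to be counted lie in
\begin{equation}\label{cells}
\ll P^\ve L^n\prod_{i>\tau}\prod_\nu\min(L_\nu,D_{i,\nu})^{-1}
\end{equation}
cells. To see this we apply Lemma \ref{cover} to $\h/H$ at the real place, and to $\h$ at each prime $p\le p_0$, with $R_0=L_\nu$ and $R_i=\min(L_\nu,D_{i,\nu})$. At each prime $p>p_0$ we apply Lemma \ref{digit} to every digit, with $j$ as large as possible. The constant lost per digit is at most $p^\ve$, by our choice of $p_0$.

Each cell has $O((H/L)^n)$ points. If $D_1\le H$ the lemma follows on taking $L_\nu=D_{1,\nu}$.

Otherwise let $u$ be the largest index with $D_u>H$, and put $D_{n+1,\nu}=1$. Starting from $L_\nu=D_{u+1,\nu}$, we raise the $L_\nu$ towards $D_{u,\nu}$ by one prime factor at a time. We stop just before $L$ would exceed $H$. Then \eqref{cells} becomes
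\[
P^\ve L^{n-(u-\tau)^+}\prod_{i>\max(u,\tau)}D_i^{-1}.
\]
It is therefore enough to show that each cell contains $O((H/L)^{n-(u-\tau)^+})$ of our vectors. If the next factor belongs to $\infty$ or to a prime $p\le p_0$, then $H/L\ll1$ and there is nothing to prove. If it belongs to $p>p_0$, then $H/L<p$ and $pL_p\mid D_{u,p}$. The points of the cell take the form $\h_0+(L/L_\infty)\y$ with $|\y|\ll H/L$. By Lemma \ref{digit}, the relevant $\y$ reduce modulo $p$ into a bounded variety of codimension at least $(u-\tau)^+$. The required bound now follows from Lemma \ref{sparse}.

\section{Proof of Lemma \ref{key}}\label{s:key}

We multiply together the majorants in Lemma \ref{local}. An intersection of sparse sets, one for each $p\mid q$, has
\[
\ll P^\ve\prod_{i=1}^n(1+V/g_i)=P^\ve\sum_JV^{n-\#J}\prod_{i\notin J}g_i^{-1}
\]
points in a cube $|\bv-\bv_0|\le V$. Here $g_i$ denotes the product of the local moduli. Since $V\le q^{1/2}$, it follows from \eqref{star} that
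\[
\mathcal{K}\ll P^\ve\rho^{-2}E_0(q^{1/2}/V)^u\prod_{i>u}\prod_pD_{i,p}
\]
for any $0\le u<n$, where
\[
E_0:=\max_{0\le m\le n}V^{-m}\prod_{p\mid d,\ p^k\|q}p^{\frac12\min\{(k-1)m,4\}}.
\]

We check that $E_0\ll E$. Since $V\gg1$ this is clear for $d=1$, and in general we need only consider $m\le4$. The exponent of $p$ is at most $2k/5$ for $m=1$, at most $2k/3$ for $m=2$, and at most $k$ for $m\ge3$. Thus it never exceeds $k(m/3+1/15)$. By \eqref{V} we have
\[
q^{1/3}/V\le\max\{1,H(qA)^{-1/6}\},
\]
and the bound $E_0\ll E$ follows.

Now let $u$ be the number of indices with $D_i>H$, and suppose that $u<n$. We have $D_{i,\infty}^{1/2}q^{1/2}/V\le H$ for every $i$. Hence \eqref{poisson} gives
\[
T(\h)\ll P^{n+\ve}\rho^{-2}EH^{-n}\prod_{i=1}^n\min(H,D_i).
\]
When $u=n$ we use instead the bound $|T(\h)|\le T(\ma{0})$, which comes from Cauchy's inequality. There are $O(P^\ve)$ possibilities for the system of values $D_{i,\nu}$. By Lemma \ref{count} each of them contributes
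\[
\ll P^\ve H^\tau\big(T(\ma{0})+P^n\rho^{-2}E\big)
\]
to the sum over $\h$. This proves Lemma \ref{key}.

\section{Proof of Theorem \ref{t2}}\label{s:end}

We first use Lemma \ref{key} to bound a single sum $S(\ba/q+\z)$. Let $\gcd(\ba,q)=1$, and suppose that
\[
\cN:=q(1+P^3|\z|)\le P^{3/2}.
\]
Take $H=\min(\cN^{1/2},P\cN^{-1/2})$, so that $1\le H\le P^{1/2}$. For large $P$ there is a prime $r\nmid q$ with $P/(2H)\le r\le P/H$. We apply \eqref{vdc} with $U=1$. We then apply Lemma \ref{key} with $\rho=1$ and $\bth=r\z$, and with $r\ba$ in place of $\ba$. Its hypothesis holds since $qA\asymp\cN$. As $n-\tau\ge34$ we obtain $S(\ba/q+\z)\ll P^{n+\ve}H^{-17}$. In particular
\begin{equation}\label{weyl}
S(\ba/q+\z)\ll\begin{cases}P^{n+\ve}\cN^{-51/10},&\text{if }\cN\le P^{5/4},\\ P^{n+\ve}\cN^{-17/6},&\text{if }\cN\le P^{3/2}.\end{cases}
\end{equation}

Splitting into residue classes modulo $q$ gives the usual approximation
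\begin{equation}\label{major}
S(\ba/q+\z)=P^nS_{\ba,q}I(P^3\z)+O(P^{n-1}\cN)\qquad(\cN\le P).
\end{equation}
Following Birch \cite{birch}, we compare \eqref{weyl} and \eqref{major} with $P$ of order $\cN^6$. Since the weight is at our disposal, this yields
\begin{equation}\label{complete}
S_{\ba,q}\ll q^{-5},\qquad I(\bga)\ll(1+|\bga|)^{-5}.
\end{equation}
Thus $\mathfrak{S}$ and $\mathfrak{I}$ converge absolutely.

We can also dispose of the term $T(\ma{0})$ in Lemma \ref{key}. We have
\[
B(\x)^2\le\prod_{p\mid\rho}(1_{p\mid\f(\x)}+p^{-2})=\rho^{-2}\sum_{\rho'\mid\rho}\ \sum_{\ba\bmod\rho'}e_{\rho'}(\ba.\f(\x)).
\]
Reducing each fraction to lowest terms, and applying \eqref{weyl} with the weight $w^2$, we find that
\begin{equation}\label{T0}
T(\ma{0})\ll P^{n+\ve}\rho^{-2}\qquad(\rho\le P^{3/2}).
\end{equation}

We now return to \eqref{nest}. The points of $\cA(q,r)$ have order $qr$, so we write
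\[
\cN=qr(1+P^3|\z|).
\]
For any $Z\ge1$ the pairs $(\bal,\z)$ with $\cN\le Z$ have total measure $O(Z^3P^{-6})$. When $\cN\le P^{1/6}$, both weights in \eqref{nest} are $1+O(P^{-1})$, and the restrictions $q\le Q_1$ and $r\le Q_2$ are redundant. By \eqref{major} and \eqref{complete}, this range contributes
\[
\mathfrak{S}\mathfrak{I}P^{n-6}+O(P^{n-6-1/3}).
\]
By \eqref{weyl}, the range $P^{1/6}<\cN\le P^{5/4}$ contributes $O(P^{n-6-1/3+\ve})$.

In the remaining range we shall exploit the sum over $\bal$. Put $H=P^{1/4}$, so that $Q_1=H^6$, $Q_2=H^3$ and $\cN>H^5$. By Lemma \ref{delta} we may assume, with negligible error, that
\begin{equation}\label{zrange}
|z_1|\le\frac{P^\ve}{qH^6},\qquad|z_2|\le\frac{P^\ve}{qrH^3}.
\end{equation}
Let $\rho$ be the product of all primes $p>p_0$ which divide $q$ but not $r$. Write $\rho=bd$ as in \S\ref{s:circle}, and put $q'=q/b$.

The Chinese Remainder Theorem gives $\cA(q,r)=\cA(b,1)+\cA(q',r)$. Since $d^2\mid q'$, the set $\cA(q',r)$ is invariant under translation by $(d^{-1}\Z/\Z)^2$. It lies in the group defined by $q'\alpha_1=q'r\alpha_2=0$. In this group the subgroup
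\[
(d^{-1}\Z/\Z)^2\oplus(\{0\}\times r^{-1}\Z/\Z)
\]
has index $(q/\rho)^2$. From each coset which meets $\cA(q',r)$ we choose a representative $\bal_0\in\cA(q',r)$. The sum of $e(\bal.\f(\x))$ over $\cA(b,1)+(d^{-1}\Z/\Z)^2$ is $\rho^2B(\x)$. Hence
\begin{equation}\label{split}
S(q,r;\z)=\rho^2\sum_{\bal_0}\sum_\x U(\x)w(\x/P)B(\x)e\big((\bal_0+\z).\f(\x)\big).
\end{equation}
Here $U(\x)$ is the sum of $e_r(tf_2(\x))$ over some set of residues $t$ modulo $r$, depending on $\bal_0$. Whatever this set may be, \eqref{complete} shows that
\[
\sum_{\x\bmod r}|U(\x)|^2\le r\sum_{t\bmod r}\Big|\sum_{\x\bmod r}e_r(tf_2(\x))\Big|\ll r^{n+1}.
\]

We apply \eqref{vdc} to the inner sum in \eqref{split}. Since $\bal_0$ has order $q'r$, we have $r\bal_0=\ba/q'$ with $\gcd(\ba,q')=1$. The differenced sums are therefore the sums $T(\h)$, with $\bth=r\z$. Here
\[
qA=q+qr|\z|H^9.
\]
This is at least $\cN H^{-3}>H^2$, and it is $O(P^\ve H^6)$ by \eqref{zrange}. Thus Lemma \ref{key} applies, and we have
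\[
E\ll P^\ve H^{2/5}(qrH^3|z_2|)^{-2/3}.
\]
Together with \eqref{T0} this yields
\[
S(q,r;\z)\ll P^{n+\ve}H^{-17+1/5}q^2r^{1/2}\rho^{-1}(qrH^3|z_2|)^{-1/3}.
\]

The integral of the last factor over the region \eqref{zrange} is $O(P^\ve q^{-2}r^{-1}H^{-9})$. For fixed $r$, Rankin's trick gives
\[
\sum_{q\le Q_1}\frac1\rho\le Q_1^\ve\prod_{p\le p_0\text{ or }p\mid r}\Big(1+\frac1{p^\ve-1}\Big)\prod_p\Big(1+\frac1{p(p^\ve-1)}\Big)\ll P^{3\ve}.
\]
The range $\cN>P^{5/4}$ therefore contributes
\[
\ll P^{n+\ve}H^{-26+1/5}\sum_{r\le H^3}r^{-1/2}\ll P^{n+\ve}H^{-24-3/10}=P^{n-6-3/40+\ve}.
\]
Since $3/40>1/14$, the asymptotic formula follows.

The positivity statements are proved in the standard way, as in \cite{birch}. The series $\mathfrak{S}$ is the absolutely convergent product of the local densities. By Hensel's lemma, the density at $p$ is positive when $\f$ has a non-singular zero in $\Z_p^n$. Near a non-singular real zero we may use $F_1$ and $F_2$ as two of the coordinates. Fourier inversion then expresses $\mathfrak{I}$ as the integral of $w$ against a positive smooth density on $\bF=\ma{0}$. This finishes the proof of Theorem \ref{t2}.

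\section{Proof of Theorem \ref{t1}}

We may assume that $X_{\rm sm}$ has points over every completion of $\Q$. Let $\x_\infty\in\R^n$, and $\x_p\in\Z_p^n$ for each $p$, be non-singular zeros of $\bF$. Given any positive integer $m$, choose $\x_0\in\Z^n$ with $\x_0\equiv\x_p\bmod m\Z_p$ for every $p\mid m$. Put
\[
\f(\y):=\bF(\x_0+m\y).
\]
The cubic parts of $\f$ are $m^3\bF$, so that $\sigma$ is unchanged. For every prime $p$ the vector $(\x_p-\x_0)/m$ is a non-singular zero of $\f$ in $\Z_p^n$.

Take $w\ge0$ to be positive at $\x_\infty$ and supported in a small neighbourhood of it. By Theorem \ref{t2}, for large $P$ there is an integer zero $\y$ of $\f$ with $\y/P$ in this neighbourhood. Then $\x=\x_0+m\y$ is a zero of $\bF$, and it is congruent to $\x_p$ modulo $m\Z_p$ for each $p\mid m$. Its image in $\PP^{n-1}(\R)$ is as close as we please to that of $\x_\infty$, and in particular it lies on $X_{\rm sm}$. Since $m$ is arbitrary, Theorem \ref{t1} follows.

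\begin{thebibliography}{99}

\bibitem{birch} B.J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. Ser. A} \textbf{265} (1962), 245--263.

\bibitem{BKW} D. Bonolis, E. Kowalski and K. Woo, Stratification theorems for exponential sums in families. arXiv:2506.18299.

\bibitem{BHB} T.D. Browning and D.R. Heath-Brown, Rational points on quartic hypersurfaces. \emph{J. reine angew. Math.} \textbf{629} (2009), 37--88.

\bibitem{BW} J. Br\"udern and T.D. Wooley, The Hasse principle for pairs of diagonal cubic forms. \emph{Ann. of Math.} \textbf{166} (2007), 865--895.

\bibitem{deligne} P. Deligne, La conjecture de Weil, II. \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions. \emph{Invent. Math.} \textbf{112} (1993), 1--8.

\bibitem{FK} \'E. Fouvry and N.M. Katz, A general stratification theorem for exponential sums, and applications. \emph{J. reine angew. Math.} \textbf{540} (2001), 115--166.

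\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.

\bibitem{hb94} D.R. Heath-Brown, The density of rational points on non-singular hypersurfaces. \emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{104} (1994), 13--29.

\bibitem{hb96} D.R. Heath-Brown, A new form of the circle method, and its application to quadratic forms. \emph{J. reine angew. Math.} \textbf{481} (1996), 149--206.

\bibitem{hooley} C. Hooley, On the number of points on a complete intersection over a finite field (with an appendix by N.M. Katz). \emph{J. Number Theory} \textbf{38} (1991), 338--358.

\bibitem{katz} N.M. Katz, Estimates for ``singular'' exponential sums. \emph{Internat. Math. Res. Notices} (1999), no. 16, 875--899.

\bibitem{KL} N.M. Katz and G. Laumon, Transformation de Fourier et majoration de sommes exponentielles. \emph{Publ. Math. IH\'ES} \textbf{62} (1985), 145--202.

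\bibitem{marmon} O. Marmon, The density of integral points on complete intersections (with an appendix by P. Salberger). \emph{Q. J. Math.} \textbf{59} (2008), 29--53.

\bibitem{MV} O. Marmon and P. Vishe, On the Hasse principle for quartic hypersurfaces. \emph{Duke Math. J.} \textbf{168} (2019), 2727--2799.

\bibitem{molla} E.A. Molla, Rational points on intersections of cubic and quadric hypersurfaces in 28 variables. arXiv:2612.04433.

\bibitem{munshi} R. Munshi, Pairs of quadrics in 11 variables. \emph{Compos. Math.} \textbf{151} (2015), 1189--1214.

\bibitem{NV} M.J. Northey and P. Vishe, On the Hasse principle for complete intersections. \emph{Compos. Math.} \textbf{160} (2024); arXiv:2112.11303.

\bibitem{RM} S.L. Rydin Myerson, Systems of cubic forms in many variables. \emph{J. reine angew. Math.} \textbf{757} (2019), 309--328.

\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, Quantitative sheaf theory. \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 653--726.

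\end{thebibliography}

\end{document}
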